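\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BA}{\mathbb A}\newcommand{\BB}{\mathbb B}\newcommand{\BC}{\mathbb C}
\newcommand{\BD}{\mathbb D}\newcommand{\BF}{\mathbb F}\newcommand{\BQ}{\mathbb Q}
\newcommand{\BV}{\mathbb V}\newcommand{\BW}{\mathbb W}\newcommand{\BZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}\newcommand{\cU}{\mathcal U}
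\newcommand{\cX}{\mathcal X}\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}\newcommand{\ff}{\mathfrak f}\newcommand{\fn}{\mathfrak n}
\newcommand{\sw}{\mathsf w}\newcommand{\bsl}{\backslash}
\newcommand{\bL}{{\overline{\mathcal L}}}
\newcommand{\Ch}{\mathrm{Ch}}\newcommand{\aCh}{\widehat{\mathrm{Ch}}{}^1_{\bL,\BC}}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\zar}{\mathrm{zar}}
\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ob}{ob}\DeclareMathOperator{\Ima}{Im}

\begin{document}
\title{Modularity of arithmetic special divisors by an embedding trick}
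\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qiu proved that explicit admissible extensions of Kudla's special divisors, on integral models of compact unitary Shimura varieties over CM fields, are the coefficients of a modular form. We deduce this from modularity on the generic fiber, by embedding a point into a larger Shimura variety in two ways and cancelling a difference of theta series. No local intersection multiplicity is evaluated. The argument applies to every Schwartz function of the allowed levels and to the whole adelic group. It also shows that the constant term in Qiu's statement has to be corrected, and gives its value.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $E/F$ be a CM extension and $d=[F:\BQ]$. Consider a Shimura variety for a unitary group which has signature $(n,1)$ at one real place of $F$ and is compact at the others. It carries Kudla's special divisors $Z_t$, indexed by the set $F_{>0}$ of totally positive elements. Liu \cite{Liu} showed that their classes are the Fourier coefficients of a Hilbert modular form. Kudla's modularity problem \cite{Kud04} asks for arithmetic divisors on an integral model which extend the $Z_t$ and have the same property.

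For $F=\BQ$, solutions in the orthogonal and unitary settings are given in \cite{KRY,BBK,HMP,BHKRY}. For general $F$, S.~Zhang \cite{Zha} lifted the divisor classes using a normalization by Faltings heights, and Qiu \cite{Qiu} found an explicit solution, normalized place by place.

Qiu's proof is a computation of Gross--Zagier type. The series is intersected with a CM cycle, and the local multiplicities are computed on Rapoport--Zink spaces. They are matched with the holomorphic projection of the derivative of a theta-Eisenstein series. Improper intersections are removed by varying the CM cycle and applying Baker's theorem. Guo's recent work on heights \cite{Guo2,Guo3,GuoCM} also proceeds by matching local terms with a holomorphic projection. We know of no other approach for general $F$.

In this paper we obtain Qiu's theorem from Liu's without such a comparison. We first state the result, including a correction to its constant term, and then explain the argument.

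\subsection{Main result}

\subsubsection{Shimura varieties and integral models}\label{setting}
Let $\BV$ be a totally positive definite incoherent hermitian space over $\BA_E$ of dimension $n+1\geq2$, with norm $Q(x)=\langle x,x\rangle$. Let $\Lambda$ be a lattice in its finite part $\BV^\infty$, with stabilizer $K_\Lambda$. A finite place of $F$ is called split, inert or ramified according to its behavior in $E$. We keep the hypotheses of \cite[Assumption 4.4.1]{Qiu}.
\begin{enumerate}
\item The field $E$ is tamely ramified over $\BQ$, or is Galois over $\BQ$, or contains an imaginary quadratic field.
\item Ramified places are odd and are unramified over $\BQ$.
\item At split and inert places $\Lambda_v$ is self-dual. At a ramified place, with $\varpi$ a uniformizer of $E_v$, we have $\Lambda_v\subset\Lambda_v^\vee\subset\varpi^{-1}\Lambda_v$. The second inclusion has colength $0$ for odd $n$ and $1$ for even $n$.
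\end{enumerate}
As in \cite{Qiu}, the Shimura varieties $X_K/E$ of $\BV$ are assumed proper. This means that $F\neq\BQ$, since (3) makes $\BV$ isotropic at every finite place.

Let $K\subset K_\Lambda$ agree with $K_\Lambda$ at nonsplit places and be a principal congruence subgroup at split places. Other split levels are covered by shrinking $K$. The theorem concerns the regular proper models $\cX_K/\cO_E$ constructed in \cite[\S4.4.1]{Qiu} from the moduli spaces of Rapoport, Smithling and W.~Zhang \cite{RSZ20,RSZ21}. They are finite flat over the smooth model $\cX=\cX_{K_\Lambda}$ of $X=X_{K_\Lambda}$. We take these models as given, and use nothing else from \cite{Qiu} beyond definitions.

\subsubsection{Admissible divisors}
Let $\bL$ be an extension of the metrized Hodge bundle to $\cX$, or its pullback to $\cX_K$. A divisor $Z$ on $X_K$ has a normalized admissible extension $Z^\bL$ in the sense of \cite{Zha}. Its Green function has harmonic curvature and mean zero on every component. Its finite part is the Zariski closure $Z^\zar$ plus a vertical divisor. Of the latter we need only know that it has $\cL$-degree zero on every connected component of every fiber.

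Since $X_K$ is connected, the admissible classes with complex coefficients form an extension
\begin{equation}\label{exact}
0\longrightarrow\BC\longrightarrow\aCh(\cX_K)\longrightarrow\Ch^1(X_K)_\BC\longrightarrow0.
\end{equation}
Here $\BC$ consists of the classes pulled back from $\Spec\cO_E$, identified with their degrees.

\subsubsection{Generating series}
Let $\phi\in\cS(\BV^\infty)^K$ be a Schwartz function, and let $Z_t(\phi)$ be the weighted special divisor, recalled in \eqref{Zt}. Write the $t$-th term of the Siegel--Eisenstein series of $\phi$ as the product $W_{\infty,t}(s,\tau)W^\infty_t(s)$ of its infinite and finite Whittaker integrals. Following Qiu, put
\begin{equation}\label{et}
\fe_t(\phi)=\frac{W_{\infty,t}(0,\tau)}{q^t}\Big((W_t^\infty)'(0)+W_t^\infty(0)\log\Nm t\Big),\qquad t\in F_{>0}.
\end{equation}

Let $\cP$ be the CM cycle of generic degree one on $\cX$ defined in \cite[\S5.1]{Qiu}; see \S\ref{CM}. Let $L(s,\eta)$ be the $L$-function of the quadratic character of $E/F$, including the factor $\pi^{-(s+1)/2}\Gamma(\frac{s+1}2)$ at each real place. Set
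\[
\kappa=d\big(\log\pi-(\log\Gamma)'(n+1)\big),\qquad
\fa=c_1(\bL)\cdot\cP+2\frac{L'(0,\eta)}{L(0,\eta)}-\kappa .
\]
Finally, let $\psi$ be the standard additive character. By Lemma \ref{span} there is a unique $K_\Lambda$-invariant linear form $\beta$ on $\cS(\BV^\infty)$ such that
\begin{equation}\label{beta}
\beta\big(\psi(bQ)1_{\fc\Lambda}\big)=-\log\Nm\fc
\end{equation}
for all $b\in F$ and all fractional ideals $\fc$ of $E$. In particular $\beta(1_\Lambda)=0$.

\begin{thm}[Theorem \ref{adelic}]\label{main}
For every $\phi\in\cS(\BV^\infty)^K$, the series
\[
\phi(0)\big(c_1(\bL^\vee)+\fa\big)+\beta(\phi)+\sum_{t\in F_{>0}}\big([Z_t(\phi)^\bL]+\fe_t(\phi)\big)q^t
\]
is a holomorphic Hilbert modular form of parallel weight $n+1$ with values in $\aCh(\cX_K)$.
\end{thm}

The nonconstant terms are exactly those of \cite[Theorem 1.1.1]{Qiu}. The adelic version, Theorem \ref{adelic}, has no restriction at ramified places. It therefore has the generality of \cite[Conjecture 4.4.17]{Qiu}, which contains that of \cite[Theorem 4.4.21]{Qiu}.

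\begin{rmk}
A modular form of positive weight is determined by its nonconstant terms. The constant term printed in \cite{Qiu} differs from ours in two ways, so the printed statement needs two corrections.

(1) The term $\beta(\phi)$ is absent there. Its necessity can be seen without any arithmetic. Let $p$ be a prime unramified in $E$. Then $Z_t(1_{p\Lambda})=Z_{t/p^2}(1_\Lambda)$. On the other hand, subtracting the identities \eqref{mean} for $(\tau,1_{p\Lambda})$ and $(p^2\tau,1_\Lambda)$ shows that
\[
-2d\log p+\sum_t\big(\fe_t(1_{p\Lambda})-\fe_{t/p^2}(1_\Lambda)\big)q^t
\]
is modular. So no constant term depending only on $\phi(0)$ can serve for both functions.

(2) In the constant $\fa$ of \cite{Qiu}, our $-\kappa$ is replaced by $\log|\mathrm{Disc}_E|-d(\fb+1/n)$, where $\fb$ comes from holomorphic projection. Our proof does not depend on locating this discrepancy, but it appears to have three sources in that paper. In \S5.2.4, the sum $\sum_v\log|\mathrm{Diff}_v|_v=-\log|\mathrm{Disc}_F|$ enters with the opposite sign. In \S6.1.2, the factor $v(q(x_1))+1$ should be $v(q(x_1))$. In \S6.1.3, gamma factors equal to $1$ at $s=0$ are discarded in front of a pole.
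\end{rmk}

\subsection{Sketch of the proof}
Equip the special divisors with Kudla's Green functions and take their heights at a point $A$. This gives a scalar series $\Theta_A$, and by \eqref{exact} it suffices to prove that one such series is modular. The difference of the heights at two points factors through the generic fiber. So Liu's theorem makes $\Theta_A-\Theta_{A'}$ modular, up to a constant which is easily handled.

Now let $N$ and $N'$ be definite hermitian lattices in the same genus. The point $A$ is an abelian scheme. For a fixed CM abelian scheme $A_0$, the products $A\times(N\otimes A_0)$ and $A\times(N'\otimes A_0)$ are two points of one larger Shimura variety. Their series are $\Theta_A\theta_N$ and $\Theta_A\theta_{N'}$. Hence
\[
\Theta_A\cdot(\theta_N-\theta_{N'})\quad\text{is modular.}
\]
We choose the lattices so that $\theta_N\neq\theta_{N'}$, and cancel. This proves modularity, with a constant term given by the degree of a line bundle at $A$ (\S\ref{trick}). To evaluate that degree, we extract from $\Theta_A$ a harmonic form of weight one and apply Green's formula (\S\ref{constant}).

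Several of the ingredients are borrowed. The reduction to a single height is in \cite{KRY,Qiu}, and the modularity of differences is in \cite{MZ,Qiu}. Embedding into a larger Shimura variety and dividing by theta series goes back to Borcherds \cite{Bor}, who already used two lattices of one genus; see also \cite{YZZ,HMP}. Arithmetic pullback formulas are due to Bruinier, Howard and Yang \cite{BHY} and to Howard \cite{How22}, and Section \ref{intersections} adapts the deformation arguments of \cite{How15,BHY}. The closest precedent is the work of He, Shi and Yang \cite{HSY}, who treat unitary Shimura curves with $F=\BQ$ by pulling back the \emph{arithmetic} modularity theorem of \cite{BHKRY}. The new point here is that, after two pullbacks are subtracted, only the \emph{generic fiber} of the larger variety matters.

\section{Notation and conventions}

\subsection{}
The superscript $\infty$ denotes finite adeles, and a lattice is identified with its adelic closure. We write $\Nm$ for the absolute norm. For $\tau\in\cH^d$, with $\cH$ the upper half plane, put $y=\Ima\tau$, $\Nm y=\prod_vy_v$ and $q^t=\exp(2\pi i\sum_vt_v\tau_v)$. The coefficient of $q^t$ in a series may depend on $y$. Green functions have singularities $-\log|f|^2$, and each complex place is counted once in an arithmetic degree.

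\subsection{}
Let $G=U(1,1)\supset\SL_2$, with elements
\[
n(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad
m(a)=\begin{pmatrix}a&0\\0&\bar a^{-1}\end{pmatrix},\qquad
\sw=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
On $G(\BA_F^\infty)$, let $\delta$ be the function with $\delta(n(b)m(a))=|a|_E$ which is right invariant under the standard maximal compact subgroup. For a hermitian space of dimension $k$ and a splitting character $\chi$, the Weil representation of $G(\BA_F^\infty)$ is given by
\[
\omega(n(b))\phi=\psi(bQ)\phi,\qquad\omega(m(a))\phi(x)=\chi(a)|a|_E^{k/2}\phi(ax),
\]
with $\sw$ acting as a Weil index times the Fourier transform. It commutes with the action $h\phi=\phi(h^{-1}\cdot)$ of the unitary group. Its restriction to $\SL_2$ is independent of $\chi$ and compatible with orthogonal sums.

\subsection{}\label{families}
A \emph{family of weight $k$} is a function $\Theta(\tau,\phi)$ which is linear in $\phi$, where $\phi$ runs over an $\omega$-stable space. Let $j(\gamma,\tau)$ be the factor of automorphy of parallel weight one. For $\gamma\in\SL_2(F)$ put
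\[
\partial_\gamma\Theta(\tau,\phi)=j(\gamma,\tau)^{-k}\Theta(\gamma\tau,\omega(\gamma)\phi)-\Theta(\tau,\phi).
\]
The family is \emph{modular} if every $\partial_\gamma\Theta$ vanishes. For example, the theta series $\theta(\tau,\phi)=\sum_x\phi(x)q^{Q(x)}$ of a totally positive definite space over $E$ is modular. We write $\theta_N=\theta(\cdot,1_N)$.

The group $G(F)$ is generated by $\SL_2(F)$ and the $m(a)$. Suppose that a modular family also satisfies
\begin{equation}\label{scale}
\Theta(a\bar a\tau,\phi(a\,\cdot))=\Theta(\tau,\phi),\qquad a\in E^\times.
\end{equation}
Then $(\tau,g)\mapsto\Theta(\tau,\omega(g)\phi)$ corresponds in the usual way to a function on $G(F)\bsl G(\BA_F)$ with the archimedean weight of the Gaussian. We call functions of $(\tau,g)$ with this property \emph{automorphic}.

\section{Theta series and Eisenstein series}

\subsection{Invariant Schwartz functions}
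The following is a variant of Howe's spherical lemma \cite{Howe}.

\begin{lem}\label{span}
The functions $\omega(n(b))1_{\fc\Lambda}$, with $b\in F$ and $\fc$ a fractional ideal of $E$, span $\cS(\BV^\infty)^{K_\Lambda}$. There is a unique $K_\Lambda$-invariant linear form satisfying \eqref{beta}.
\end{lem}
\begin{proof}
The first assertion is local, because $F$ is dense in $\BA_F^\infty$. At $v$, the span consists of the sums of functions $(\rho\circ Q)1_{\fc\Lambda_v}$ with $\rho$ locally constant. This is an algebra with no common zero. By the Stone--Weierstrass theorem for compactly supported locally constant functions, it is enough to show that it separates the orbits of $K_{\Lambda,v}$.

So let $x$ and $x'$ have the same norm and lie in the same lattices $\fc\Lambda_v$. If $v$ is split, they are pairs of a vector and a covector, with the same contents and the same pairing. Such pairs are conjugate under $\GL_{n+1}(\cO_{F_v})$.

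If $v$ is nonsplit, we may assume that $x$ and $x'$ are primitive. Put $\varpi=1$ if $v$ is inert. By \cite[\S\S7--8]{Jac}, $\Lambda_v$ is an orthogonal sum of $\varpi$-modular hyperbolic planes and at most one line of unit norm, and lattices of this type are classified by rank and determinant. If $Q(x)$ is a unit, then $x$ spans an orthogonal summand. Otherwise the hyperbolic component of $x$ is primitive, so the hyperbolic part contains an isotropic $x^*$ with $\langle x,x^*\rangle=\varpi$. Both $x$ and $x^*$ pair with $\Lambda_v$ into $\varpi\cO_{E_v}$, so they span an orthogonal summand. In either case the Gram matrix of the summand depends only on $Q(x)$, and the complement is of the above type. Thus $x$ and $x'$ are conjugate.

For the second assertion, choose an isotropic $e\in\Lambda$ which spans a direct summand. Restriction to $\BA_E^\infty e$ sends $\psi(bQ)1_{\fc\Lambda}$ to $1_\fc$, and the $1_\fc$ are linearly independent. This defines $\beta$ on invariant functions, and we extend it by averaging.
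\end{proof}

\subsection{Eisenstein series}
Let $B\subset\SL_2(F)$ be the upper triangular subgroup. For a space of dimension $k$ and $g\in G(\BA_F^\infty)$, put
\[
E(s,\tau,g,\phi)=\sum_{\gamma\in B\bsl\SL_2(F)}\big(\delta(\gamma g)\Nm\Ima\gamma\tau\big)^sj(\gamma,\tau)^{-k}\,\omega(\gamma g)\phi(0).
\]
We use the Siegel--Weil formula in the following form (\cite{Wei} for $k>2$, and \cite{Ich} for $k=2$). \emph{Let $V/E$ be an anisotropic hermitian space of dimension $k\geq2$. The Siegel--Eisenstein series of a Schwartz function on $V(\BA_E)$ is holomorphic at $s=0$. Its value there is the average of the theta series over $U(V)(F)\bsl U(V)(\BA_F)$.} For $k>2$ the series converges absolutely at $s=0$.

Now take $k=n+1$, and define $\fe_t(g,\phi)$ by \eqref{et} from $E(s,\tau,g,\phi)$. Put
\[
E^*(\tau,g,\phi)=E'(0,\tau,g,\phi)-\kappa E(0,\tau,g,\phi).
\]
This is an automorphic function of $(\tau,g)$.

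\begin{lem}\label{asymp}
As all $y_v\to\infty$, the coefficient of $q^t$ in $E^*$ tends to $\fe_t(g,\phi)$ if $t\in F_{>0}$, and to $0$ for other $t\neq0$. The constant term is
\[
\omega(g)\phi(0)\big(\log\delta(g)+\log\Nm y-\kappa\big)+o(1).
\]
\end{lem}
\begin{proof}
At a real place where $t>0$, the Whittaker integral divided by $e^{2\pi it\tau}$ is a constant multiple of
\[
\frac{\pi^st^{n+s}}{\Gamma(n+1+s)}\left(1+\frac1{\Gamma(s)}\int_0^\infty e^{-r}\Big(\big(1+\tfrac r{4\pi ty}\big)^{n+s}-1\Big)r^{s-1}dr\right);
\]
see \cite[\S7.2]{Miy}. The second factor tends to $1$, uniformly for $s$ near $0$. The logarithmic derivatives of the first factor at $s=0$, summed over the real places, give $\kappa+\log\Nm t$. Where $t<0$, the same quotient decays exponentially. Finally, the constant term of $E(s)$ is $\omega(g)\phi(0)(\delta(g)\Nm y)^s$ plus a multiple of $(\Nm y)^{-n-s}$.
\end{proof}

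\subsection{Theta series of large rank}\label{large}
The standard hermitian space $E^4$ is hyperbolic at every finite place. So it contains a lattice $N_0$ which is self-dual at split and inert places and $\varpi$-modular at ramified places. Every $\Lambda\oplus N_0^r$ again satisfies the hypotheses of \S\ref{setting}.

\begin{lem}\label{siegel}
Fix a fractional ideal $\fc$ of $E$.

(1) There is a nonempty open set $\cU\subset\cH^d$ with the following property. Let $V^\sharp/E$ be totally positive definite, $\varphi\in\cS(V^\sharp(\BA_E^\infty))$ and $\tau\in\cU$. Then the average of $\theta(\tau,h(\varphi\otimes1_{\fc N_0^r}))$ over the adelic quotient of $U(V^\sharp\oplus E^{4r})$ tends to $\varphi(0)$ as $r\to\infty$.

(2) For large $r$, the genus of $N=N_0^r$ contains a lattice $N'$ with $\theta_{\fc N'}\neq\theta_{\fc N}$.
\end{lem}
\begin{proof}
Put $a_\gamma(\tau)=j(\gamma,\tau)^{-4}\omega(\gamma)1_{\fc N_0}(0)$. The sum of the $|a_\gamma(\tau)|$ over the nontrivial cosets in $B\bsl\SL_2(F)$ is continuous, and decreases to $0$ as $y\to\infty$. Let $\cU$ be the set where it is less than $1$. By the Siegel--Weil formula, the average in (1) is
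\[
\sum_\gamma j(\gamma,\tau)^{-\dim V^\sharp}\omega(\gamma)\varphi(0)\,a_\gamma(\tau)^r.
\]
This converges absolutely for $r=1$, so (1) follows by dominated convergence. For (2), take $V^\sharp=0$ and $iy\in\cU$. The average over the genus tends to $1$, whereas $\theta_{\fc N_0}(iy)^r\to\infty$.
\end{proof}

\section{Special divisors}

We recall the moduli interpretation, compare two kinds of Green functions, and reduce the theorem to a statement about numbers.

\subsection{Moduli interpretation}\label{moduli}
Since $\BV$ is incoherent, some finite place is ramified. So there is a principally polarized abelian scheme $A_0$ with complex multiplication by $\cO_E$, of a given type $\Phi$, over the integers of a number field $M\supset E$ \cite[\S3]{RSZ20}. We take $M$ Galois over $\BQ$ and enlarge it when convenient. Let $\sigma\in\Phi$ extend the inclusion $F\subset M$.

Below, an abelian scheme $A$ over a connected $\cO_M$-scheme carries an action of $\cO_E$ and a polarization $\lambda$ whose Rosati involution is conjugation. The lattice
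\[
H(A)=\Hom_{\cO_E}(A_0,A),\qquad Q(x)=x^\vee\lambda x\in\End_{\cO_E}(A_0)=\cO_E,
\]
is totally positive definite. The model $\cX$ is a descent of the fiber over $A_0$ of the moduli space of \cite[\S5]{RSZ20} and \cite{RSZ21}. We use this description as follows.
\begin{itemize}
\item[(M1)] The stack $X_M$ classifies the $A$ such that $\Lie A$ has type $(n+1)\Phi-\sigma+\bar\sigma$, and such that the adelic Tate modules satisfy $\Hom_{\cO_E}(\widehat TA_0,\widehat TA)\simeq\Lambda$ at geometric points.
\item[(M2)] The stack $\cX_{\cO_M}$ is the Zariski closure of $X_M$ in the stack of all $A$. It is smooth and proper over $\cO_M$.
\end{itemize}

Let $w$ be a complex place of $M$ over the place $v$ of $F$. Let $V/E$ have signature $(n,1)$ at $v$ and agree with $\BV$ elsewhere. It is anisotropic because $d>1$. With $\BB$ the ball of negative lines in $V_v$, we have \cite[Lemma 5.5]{LL}
\[
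X_{K,M_w}=U(V)\bsl\BB\times U(\BV^\infty)/K .
\]
Let $\BB_x$ be the set of lines orthogonal to $x$. For $t\in F^\times$, the pullback of $Z_t(\phi)$ to $\BB\times\{h\}$ is
\begin{equation}\label{Zt}
\sum_{x\in V,\ Q(x)=t}\phi(h^{-1}x)\,\BB_x ,
\end{equation}
which is zero unless $t\in F_{>0}$. Let $R(x,z)=-Q(x_z)\geq0$, where $x_z$ is the projection of $x$ to the line $z\subset V_v$.

Write $0\to\Fil A\to\BD(A)\to\Lie A\to0$ for the Hodge sequence of de Rham homology, and put
\[
\cN_A=\Hom_{\cO_E}(\Fil A_0,\Lie A).
\]
By (M1) this has generic rank one. If $A$ is the complex point $(z,h)$ of $X$, then
\begin{equation}\label{betti}
V\cap h\Lambda=\Hom_{\cO_E}\big(H_1(A_0,\BZ),H_1(A,\BZ)\big).
\end{equation}
So each $x\in V$ induces a map $s_x:\Fil A_0\to\Lie A$, and this identifies $\cN_A$ with $V_v/z^\perp$. For $x\neq0$, the section $s_x$ is holomorphic with divisor $\BB_x$. We metrize $\cN$ by
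\begin{equation}\label{metric}
\|s_x\|^2=4\pi e^{-\Gamma'(1)}R(x,z).
\end{equation}
An element of \eqref{betti} is a homomorphism of abelian varieties exactly where $s_x=0$. The stack $\cZ_t$ of pairs $(A,x)$ with $x\in H(A)$ and $Q(x)=t$ is finite and unramified over $\cX_{\cO_M}$, by rigidity and the N\'eron property (see \cite[\S2]{KR}). Its generic fiber thus defines the divisor $Z_t(1_\Lambda)$.

\subsection{Green functions}\label{green}
Let $\Gamma(0,r)=\int_1^\infty e^{-ra}da/a$. For $t\in F^\times$, Kudla's function on $X_{K,M_w}$ is
\[
\xi_t(z,h)=\sum_{x\in V,\ Q(x)=t}\phi(h^{-1}x)\,\Gamma\big(0,4\pi y_vR(x,z)\big).
\]
It is a Green function for $Z_t(\phi)$. Its curvature is the coefficient of $q^t$ in the Kudla--Millson theta form, which is a modular family of smooth $(1,1)$-forms of weight $n+1$. The constant term of that form is a multiple of the K\"ahler form. See \cite{KM,Kud97} and \cite[Proposition 4.9]{Liu}.

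Write
\[
\xi_t=\cG_t+I_{t,v}+u_t .
\]
Here $\cG_t$ is the normalized admissible Green function, $I_{t,v}$ is the mean of $\xi_t$ on each component, and $u_t$ is smooth of mean zero. Part (1) below follows the method of \cite[\S4.4]{KRY} and \cite{MZ}. Part (2) is known from \cite{GS}, and we use the argument of \cite{Kud03}.

\begin{prop}\label{compare}
(1) The value of $u=\sum_{t\neq0}u_tq^t$ at any point is a modular family of weight $n+1$.

(2) Each $I_{t,v}$ is the same on all components. The formal series
\[
I(\tau,\phi)=-\phi(0)\log\Nm y+\sum_{v\mid\infty}\sum_{t\neq0}I_{t,v}\,q^t
\]
satisfies
\begin{equation}\label{mean}
I(\tau,\omega(g)\phi)+E^*(\tau,g,\phi)=\omega(g)\phi(0)\big(\log\delta(g)-\kappa\big)+\sum_{t\in F_{>0}}\fe_t(g,\phi)q^t.
\end{equation}
\end{prop}
\begin{proof}
(1) The curvature of $\cG_t$ is harmonic. So, up to a fixed scalar, $u_t$ is obtained from the curvature of $\xi_t$ by contracting with the K\"ahler form and applying the Green operator of the Laplacian. This operation is linear and continuous on smooth forms, and it kills the K\"ahler form. Apply it to the Kudla--Millson form.

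(2) By strong approximation, the components are the fibers of the map to a finite abelian group induced by $\det h$. Integrate $\xi_t$ against a nontrivial character of this group and unfold. The result vanishes, because the determinant is surjective on the stabilizer $U(x^\perp)$. This proves the first claim.

Let $L_v=-2iy_v^2\partial/\partial\bar\tau_v$. It acts on coefficients as $y_v^2\partial/\partial y_v$. Since $V$ is anisotropic, $-L_vI(\tau,\phi)$ is the mean of the theta series
\[
y_v\sum_{x\in V}\phi(h^{-1}x)e^{-4\pi y_vR(x,z)}q^{Q(x)} .
\]
On the other hand $L_vE(s)=sE^{(v)}(s)$, where $E^{(v)}$ is the Eisenstein series whose weight at $v$ is lowered by $2$. The Siegel--Weil formula says that $-L_vI(\tau,\omega(g)\phi)=E^{(v)}(0,\tau,g,\phi)$. Thus every $L_v$ kills the left side of \eqref{mean}, whose coefficients are therefore independent of $y$. Let $y\to\infty$. Then $I_{t,v}\to0$ by dominated convergence, and Lemma \ref{asymp} gives the result.
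\end{proof}

\subsection{The modularity theorem}
Put
\[
z_0(\tau,\phi)=\phi(0)c_1(\bL^\vee)+\sum_{t\in F_{>0}}[Z_t(\phi)^\bL]q^t.
\]
Liu's theorem \cite[Theorem 3.5]{Liu} states that \emph{the image of $z_0$ in the finite dimensional space $\Ch^1(X_K)_\BC$ is a modular family of weight $n+1$.} The following is the adelic form of Theorem \ref{main}, which is the case $g=1$.

\begin{thm}\label{adelic}
For every $\phi\in\cS(\BV^\infty)^K$, the series
\begin{equation}\label{series}
z_0(\tau,\omega(g)\phi)+\omega(g)\phi(0)\big(\fa+\log\delta(g)\big)+\beta(\omega(g)\phi)+\sum_{t\in F_{>0}}\fe_t(g,\phi)q^t,
\end{equation}
where $g\in G(\BA_F^\infty)$, is a holomorphic automorphic form on $G(\BA_F)$ with values in $\aCh(\cX_K)$.
\end{thm}

\begin{rmk}
By Proposition \ref{compare}, subtracting $E^*$ from \eqref{series} replaces the $\fe_t$ by the means $I_{t,v}$. Adding $u$ then produces Kudla's Green functions. This gives the two non-holomorphic variants in \cite[Theorems 4.4.21 and 4.4.24]{Qiu}, with the corrected constant term.
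\end{rmk}

For $A\in\cX(\cO_M)$ and an arithmetic divisor class $\widehat z$ on $\cX$ or $\cX_{\cO_M}$, put
\[
\hgt_A(\widehat z)=\widehat\deg(A^*\widehat z)/[M:E].
\]
This linear form is the identity on the subspace $\BC$ in \eqref{exact}.

\begin{lem}\label{reduce}
Fix $A$, and allow any constant in place of $\fa$. Suppose that the image of \eqref{series} under $\hgt_A$ converges and is automorphic for all $\phi\in\cS(\BV^\infty)^{K_\Lambda}$. Then the conclusion of Theorem \ref{adelic} holds, with that constant, for all $K$ and $\phi$.
\end{lem}
\begin{proof}
Let $\pi:\cX_K\to\cX$ be the projection, and $\phi^\natural$ the average of $\phi$ over $K_\Lambda$. By \eqref{Zt} we have $\pi_*Z_t(\phi)=\deg\pi\cdot Z_t(\phi^\natural)$. The same relation holds for the normalized admissible extensions. Indeed, the trace preserves harmonicity and mean zero. The pushforward of the vertical part has degree zero on each connected component of a fiber, so it vanishes because $\cX$ is smooth.

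The remaining scalar terms of \eqref{series} depend only on $\phi^\natural$. Thus $\pi_*/\deg\pi$ sends the series of $\phi$ to that of $\phi^\natural$. Now $\hgt_A\circ\,\pi_*/\deg\pi$ splits \eqref{exact}. One component of \eqref{series} is automorphic by hypothesis, and the other by Liu's theorem. The series is holomorphic because its coefficients are independent of $y$.
\end{proof}

\section{Heights at CM points}

In this section we state a formula for the heights of special divisors at a CM point and deduce Theorem \ref{adelic} from it. From now on $K=K_\Lambda$.

\subsection{CM points}\label{CM}
Let $A\in\cX(\cO_M)$ be such that $V^\sharp=H(A)\otimes\BQ$ has dimension $n$. This is the largest dimension allowed by (M1), so $H(A)$ does not grow over extension fields of $M$. The isomorphism in (M1) gives an orthogonal decomposition $\BV^\infty=\BW^\infty\oplus V^\sharp(\BA_E^\infty)$.

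\begin{defn}
We call $A$ a \emph{CM point} if each $\BW_v$ is spanned by a vector $e_0$ of unit norm with the following property. If $v$ is split or inert, then $e_0\in\Lambda_v$. If $v$ is ramified, then for some $e_1\in V^\sharp_v$ of unit norm, the plane
\[
\Lambda_{v,1}=\{ae_0+be_1:\ a,b\in\cO_{E_v},\ a\equiv b\bmod\varpi\}
\]
is $\varpi$-modular and is an orthogonal summand of $\Lambda_v$.
\end{defn}

The cycle $\cP$ is the normalized closure of the Shimura variety of an incoherent line $\BW\subset\BV$ in this position. So $c_1(\bL)\cdot\cP$ is a weighted average of the numbers $\hgt_A(c_1(\bL))$ over CM points $A$.

A CM point $A$ is isogenous to $A_1\times A_0^n$, where $A_1$ has CM type $\Phi-\sigma+\bar\sigma$. We have $\End_{\cO_E}(A)\otimes\BQ=E\times\End(V^\sharp)$, and an element of its completion at $v$ is integral exactly when it preserves $\Lambda_v$. In particular, at a ramified place, the projector $\epsilon_v$ onto $\Lambda_{v,1}$ cuts out a summand of the $p$-divisible group of $A$. On this summand, $\lambda$ is $\varpi$ times an isomorphism.

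For each place $w$ of $M$ we define a lattice $H_w\supset H(A)$. If $w$ is complex, it is \eqref{betti}. If $w$ is finite, let $\cO_w$ be the completed strict henselization of $\cO_M$ at $w$, with residue field $\BF_w$, and put $H_w=H(A_{\BF_w})$. Every $x\in H_w\otimes\BQ$ is an orthogonal sum $x_1+x_2$, with $x_2\in V^\sharp$ and $x_1\perp V^\sharp$.

Let $\ff$ be the product of the ramified primes of $F$, which is the discriminant of $E/F$. Put $\Lambda_W=\Lambda\cap\BW^\infty$, and let $\Lambda_W^*=\prod_v\cO_{E_v}e_0$ be the projection of $\Lambda$ to $\BW^\infty$. For a fractional ideal $\fc$ put $D_\fc=\fc\Lambda_W^*/\fc\Lambda_W$. Then
\begin{equation}\label{glue}
1_{\fc\Lambda}=\sum_{\mu\in D_\fc}1_\mu\otimes\varphi_\mu ,
\end{equation}
where the $\varphi_\mu$ are the characteristic functions of distinct cosets of $\fc H(A)$, and $\varphi_0=1_{\fc H(A)}$.

\begin{lem}\label{label}
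For $x\in\fc H_w$ there is a unique $\mu=\mu(x)\in D_\fc$ with $\varphi_\mu(x_2)=1$. It satisfies $Q(x_1)\equiv Q(\mu)\bmod\fc\bar\fc\ff$. If $x_1=0$, then $x\in\fc H(A)$.
\end{lem}
\begin{proof}
The assertions can be checked at each finite place of $F$, so we may take $\fc=\cO_E$. They are clear for complex $w$. Let $w$ be finite, and let $N^*\subset V^\sharp$ be the projection of $\Lambda$. There is a corresponding homomorphism from $A$ to the Serre tensor product $N^*\otimes A_0$. Its composite with $x$ is $x_2$, so $x_2\in N^*$. This defines $\mu$.

If $v$ is split or inert, the projector onto $\BW_v$ is integral, so $Q(x_1)$ is integral at $v$. If $v$ is ramified, write $\epsilon_vx=x_1+be_1$, so that $\mu_v=be_0$. Since $\varpi$ divides $\lambda\epsilon_v$, we have $Q(x_1)\equiv-Q(be_1)\equiv Q(be_0)$ modulo $v$. Finally, $Q(\mu)\equiv0\bmod\ff$ forces $\mu=0$.
\end{proof}

\subsection{Formula}
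Fix a CM point $A$. Using the metric \eqref{metric}, put $\nu(A)=\widehat\deg(\cN_A)/[M:E]$. For $\phi\in\cS(\BV^\infty)^{K_\Lambda}$ define the formal series
\[
\Theta_A(\tau,\phi)=\phi(0)\big(\nu(A)-\log\Nm y\big)+\beta(\phi)+\sum_{t\neq0}\hgt_A\big(Z_t(\phi)^\zar,\xi_t\big)q^t.
\]
Directly from the definitions, $\partial_{n(b)}\Theta_A=0$ and \eqref{scale} holds. Put
\[
c_A=\nu(A)+\hgt_A(c_1(\bL)),
\]
and let $u_A$ be the sum of the values of $u$ at $A$ over the complex places of $M$, divided by $[M:E]$. On the smooth model $\cX$, the finite part of $Z^\bL$ is $Z^\zar$. So \S\ref{green} gives
\begin{equation}\label{decomp}
\Theta_A=\hgt_A(z_0)+c_A\,\phi(0)+\beta(\phi)+I+u_A .
\end{equation}

Fix $\fc$, and let $x\in\fc H_w-\fc H(A)$. If $w$ is complex and lies over $v$, put
\[
i_w(x)=\Gamma(0,4\pi y_v|Q(x_1)|_v).
\]
If $w$ is finite, put $i_w(x)=\ell\log\Nm w$, where $\ell$ is the largest integer such that $x\in\fc H(A_{\cO_w/w^\ell})$. In both cases $i_w(x)$ depends only on $x$ modulo $\fc H(A)$.

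\begin{thm}\label{formula}
For every CM point $A$ and every fractional ideal $\fc$,
\begin{multline*}
\Theta_A(\tau,1_{\fc\Lambda})=\big(\nu(A)-\log\Nm\fc-\log\Nm y\big)\,\theta_{\fc H(A)}(\tau)\\
+\frac1{[M:E]}\sum_w\ \sum_{x\in\fc H_w-\fc H(A)}i_w(x)\,q^{Q(x)} .
\end{multline*}
\end{thm}

The proof is in Section \ref{intersections}. We never need the values of the lengths $\ell$. The following crude bound is enough.

\begin{lem}\label{growth}
The series $\Theta_A(\tau,\phi)$ converges absolutely, and is bounded by a polynomial in the $y_v$ and $y_v^{-1}$.
\end{lem}
\begin{proof}
By Lemma \ref{span} we may take $\phi=1_{\fc\Lambda}$ and use Theorem \ref{formula}. By Lemma \ref{label}, each $Q(x_1)$ that occurs is a nonzero element of $\fc\bar\fc$.

Let $w$ be finite. There is a positive integer $C$, independent of $w$ and $x$, such that $Cx_1$ is a homomorphism $A_0\to A_1$ modulo $w^\ell$. Then the endomorphism $C^2Q(x_1)$ of $A_0$ factors through $A_1$ modulo $w^\ell$. Pass to the largest quotients of the Lie algebras on which $\cO_E$ acts through $\sigma$. Over $\cO_M$, this quotient has rank one for $A_0$, and is killed by a positive integer $C'$ for $A_1$. Hence $w^\ell$ divides $C'C^2Q(x_1)$.

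The lattices $\fc H_w$ have bounded rank, and their minima are bounded below. So the number of $x\in\fc H_w$ of norm $t$ is polynomial in $\Tr t$, uniformly in $w$. The same is true of the total number of possible values of $Q(x_1)$. By the divisibility just proved, the contribution of all finite places to the coefficient of $q^t$ is polynomial in $\Tr t$.

Let $w$ be complex. Since $\Gamma(0,r)\leq e^{-r}/r$, we have
\[
|i_w(x)q^{Q(x)}|\leq\frac1{4\pi y_v|Q(x_1)|_v}\exp\Big(-2\pi\sum_{v'\mid\infty}y_{v'}\big(|Q(x_1)|_{v'}+|Q(x_2)|_{v'}\big)\Big).
\]
By the product formula, $|Q(x_1)|_v^{-1}$ is polynomially bounded in $x$. So the sum is dominated by a Gaussian sum over a fixed lattice.
\end{proof}

\subsection{Proof of modularity}\label{trick}

\begin{thm}\label{modular}
For every CM point $A$, the family $\Theta_A$ is modular of weight $n+1$.
\end{thm}
\begin{proof}
By Lemma \ref{span} and the invariance under the $n(b)$, it suffices to show that $\partial_\gamma\Theta_A(\tau,1_{\fc\Lambda})=0$ for all $\gamma$ and $\fc$. Fix $\fc$, and choose $N=N_0^r$ and $N'=hN$ as in Lemma \ref{siegel} (2). Let $\cX^+$ be the model attached to $\Lambda^+=\Lambda\oplus N$. By (M1) and (M2),
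\[
P=A\times(N\otimes A_0)\qquad\text{and}\qquad P'=A\times(N'\otimes A_0)
\]
are both CM points of $\cX^+$.

Passing from $A$ to $P$ adds an orthogonal summand $N$ to each of the lattices $H(A)$, $H_w$ and $H(A_{\cO_w/w^\ell})$. It does not change the metrized line $\cN_A$. So Theorem \ref{formula} gives
\[
\Theta_P(\tau,1_{\fb\Lambda^+})=\Theta_A(\tau,1_{\fb\Lambda})\,\theta_{\fb N}(\tau)
\]
for every fractional ideal $\fb$. By Lemma \ref{span} for $\Lambda^+$, the families $\Theta_P$ and $\Theta_A\otimes\theta$ agree on all $K_{\Lambda^+}$-invariant functions. Likewise $\Theta_{P'}=\Theta_A\otimes(\theta\circ h)$. Since theta series are modular,
\begin{equation}\label{key}
\partial_\gamma(\Theta_P-\Theta_{P'})(\tau,1_{\fc\Lambda^+})=\partial_\gamma\Theta_A(\tau,1_{\fc\Lambda})\cdot\big(\theta_{\fc N}(\tau)-\theta_{\fc N'}(\tau)\big).
\end{equation}

On the other hand, with $c=c_P-c_{P'}$, formula \eqref{decomp} on $\cX^+$ gives
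\[
\Theta_P-\Theta_{P'}=(\hgt_P-\hgt_{P'})(z_0)+u_P-u_{P'}+c\,\phi(0).
\]
By \eqref{exact}, the linear form $\hgt_P-\hgt_{P'}$ factors through the Chow group of the generic fiber. So the first term is modular by Liu's theorem. The next two are modular by Proposition \ref{compare}. Thus the left side of \eqref{key} equals
\[
c\,\big(j(\gamma,\tau)^{-n-1-4r}\omega(\gamma)1_{\fc\Lambda^+}(0)-1\big).
\]

Take $\gamma=\sw$ and $\tau=(iT,\dots,iT)$, and let $T\to\infty$. The last expression tends to $-c$. The right side of \eqref{key} tends to $0$, by Lemma \ref{growth} and the exponential decay of $\theta_{\fc N}-\theta_{\fc N'}$. Hence $c=0$, and \eqref{key} vanishes for all $\gamma$ and $\tau$. Since $\theta_{\fc N}-\theta_{\fc N'}$ is a nonzero holomorphic function, we may cancel it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{adelic}]
By Theorem \ref{modular} and \S\ref{families}, the function
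\[
(\Theta_A-u_A)(\tau,\omega(g)\phi)+E^*(\tau,g,\phi)
\]
is automorphic. By \eqref{decomp} and \eqref{mean}, it is the image under $\hgt_A$ of \eqref{series}, with $\fa$ replaced by
\[
c_A-\kappa=\hgt_A(c_1(\bL))+\nu(A)-\kappa.
\]
By Lemma \ref{reduce} the theorem holds with this constant, for every CM point $A$. Now average over the points of $\cP$, and insert the value of $\nu(A)$ from Theorem \ref{nu} below.
\end{proof}

\subsection{The constant term}\label{constant}

\begin{thm}\label{nu}
For every CM point, $\nu(A)=2L'(0,\eta)/L(0,\eta)$.
\end{thm}

Removing the factor $4\pi e^{-\Gamma'(1)}$ from \eqref{metric} replaces $L$ by its finite part. The result then agrees with the height found by Guo \cite[Theorem 1.1]{Guo2} for the dual of the Hodge bundle, using the work of Yuan and Zhang \cite{YZ}; see also \cite{GuoCM}. We derive it from Theorem \ref{modular} instead.

\subsubsection{A form of weight one}
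Define a linear form $f_\fc(\tau,\cdot)$ on the functions on $D_\fc$ by
\[
f_\fc(\tau,1_\mu)=1_\mu(0)\big(\nu(A)-\log\Nm\fc-\log\Nm y\big)+\frac1{[M:E]}\sum_w\sum_xi_w(x)q^{Q(x_1)},
\]
where $x$ runs over the nonzero classes in $\fc H_w/\fc H(A)$ with $\mu(x)=\mu$. By the proof of Lemma \ref{growth}, the double sum converges, and it decays exponentially with its derivatives as $\min y_v\to\infty$. Put $f(\tau)=f_{\cO_E}(\tau,1_{\Lambda_W})$.

Every term of $f_\fc$ is killed by the Laplacian of weight one,
\[
\Delta=\sum_v\Big(-4y_v^2\frac{\partial^2}{\partial\tau_v\partial\bar\tau_v}+2iy_v\frac\partial{\partial\bar\tau_v}\Big).
\]
So $f_\fc$ is real analytic. On functions of $y$ alone, $\Delta=-\sum_v(y_v\partial/\partial y_v)^2$.

By Theorem \ref{formula} and \eqref{glue},
\begin{equation}\label{factor}
\Theta_A(\tau,\phi)=(f_\fc\otimes\theta)(\tau,\phi)
\end{equation}
for $\phi=1_{\fc\Lambda}$. This remains true for $\phi=(\rho\circ Q)1_{\fc\Lambda}$ if $\rho$ is periodic modulo $\fc\bar\fc\ff$. Indeed, by the congruence in Lemma \ref{label}, the coefficient of $q^t$ on each side is multiplied by $\rho(t)$.

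Let $\fn$ be the product of $\ff$ and the different of $F$, and let $\varrho$ be a finite idele generating $\fn$. Let $K'$ be the conjugate of $\SL_2(\widehat\cO_F)$ whose component at $v$ is generated by $n(\fn_v^{-1})$ and $\sw'=m(\varrho^{-1})\sw$. Put $\Lambda^0=\{x\in\Lambda:Q(x)\in\ff\}$. For the pairing $\psi(\varrho^{-1}\Tr_{E/F}\langle\ ,\ \rangle)$, the lattice $\Lambda$ is dual to $\Lambda^0$, and $\Lambda_W^*$ is dual to $\Lambda_W$. Therefore $K'$ preserves the spaces of functions on $\Lambda/\Lambda^0$ and on $\Lambda_W^*/\Lambda_W$.

\begin{lem}\label{cusps}
Suppose that $\gamma\in\SL_2(F)$ lies in $m(a)K'$, where $a$ is a finite idele of $F$. Put $\fc=a^{-1}\cO_E$. Then
\[
f(\tau)=j(\gamma,\tau)^{-1}f_\fc\big(\gamma\tau,\omega(\gamma)1_{\Lambda_W}\big).
\]
\end{lem}
\begin{proof}
The function $\omega(\gamma)1_\Lambda$ is a $K_\Lambda$-invariant function on $\fc\Lambda/\fc\Lambda^0$. This group is trivial for odd $n$. For even $n$ it is a product of anisotropic lines over the residue fields of the ramified places, and $K_\Lambda$ contains the sign change of each line. So $\omega(\gamma)1_\Lambda$ has the form $(\rho\circ Q)1_{\fc\Lambda}$ to which \eqref{factor} applies. The modularity of $\Theta_A$ and of $\theta$ now gives
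\begin{equation}\label{relation}
\sum_{\mu\in D_{\cO_E}}\Big(j(\gamma,\tau)^{-1}f_\fc(\gamma\tau,\omega(\gamma)1_\mu)-f_{\cO_E}(\tau,1_\mu)\Big)\,\theta(\tau,\varphi_\mu)=0 .
\end{equation}

We vary $A$ without changing any $f_\fc$. First, we may replace $A$ by $A\times(N_0^r\otimes A_0)$. Second, for $h\in U(V^\sharp)(\BA_F^\infty)$, we may replace $A$ by the isogenous CM point $A_h$ with lattice $h\Lambda$. Indeed, for each prime $p$, the component $h_p$ is an isomorphism in $\Hom(A,A_h)\otimes\BZ_p$. It acts trivially on $\cN_A\otimes\BQ_p$ and on the components $x_1$. So $\nu(A_h)=\nu(A)$, and the same vectors $x_1$ occur, with the same $\mu$ and $i_w$.

Hence \eqref{relation} holds with $h(\varphi_\mu\otimes1_{N_0^r})$ in place of $\varphi_\mu$, for all $r$ and all $h\in U(V^\sharp\oplus E^{4r})(\BA_F^\infty)$. Average over $h$ and let $r\to\infty$. By Lemma \ref{siegel} (1), the bracket with $\mu=0$ vanishes on an open set. It vanishes everywhere by analyticity.
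\end{proof}

In particular, $f$ has weight one for a neat congruence subgroup $\Gamma\subset K'$ which fixes $1_{\Lambda_W}$. Define $\delta'$ on $\SL_2(\BA_F^\infty)$ in the same way as $\delta$, but with $K'$ as the maximal compact subgroup. Put
\[
\Psi(g)=\omega(g)1_{\Lambda_W}(0),\qquad Y_\gamma=\delta'(\gamma)\Nm\Ima\gamma\tau .
\]
By the Iwasawa decomposition and the density of $F$ in $\BA_F^\infty$, every cusp is $\gamma^{-1}\infty$ for some $\gamma$ as in the lemma. We have $\Nm\fc=\delta'(\gamma)$. Omitting the factor $j(\gamma,\tau)^{-1}$, the constant term of $f$ at this cusp is therefore
\begin{equation}\label{fconst}
\Psi(\gamma)\big(\nu(A)-\log Y_\gamma\big).
\end{equation}

\subsubsection{Green's formula}
We compare $f$ with Hecke's Eisenstein series
\[
\cE(s,\tau)=\sum_{\gamma\in B\bsl\SL_2(F)}Y_\gamma^s\,j(\gamma,\tau)^{-1}\Psi(\gamma).
\]
It satisfies $\Delta\cE=-ds^2\cE$, and it is holomorphic at $s=0$, which lies on the unitary axis. So $\cE(0)$ and $\cE'(0)$ are both killed by $\Delta$.

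\begin{lem}\label{econst}
The constant term of $\cE(s)$ at $\gamma^{-1}\infty$ is
\[
\Psi(\gamma)Y_\gamma^s+\frac{L(2s,\eta)}{L(-2s,\eta)}\Psi^*(\gamma)Y_\gamma^{-s},
\]
where $\Psi^*$ is independent of $s$.
\end{lem}
\begin{proof}
We must find how the intertwining integrals $\int_{F_v}((\delta')^s\Psi)(\sw n(b)k)\,db$, for $k\in K'_v$, depend on $s$. Replacing $\sw$ by $\sw'$ extracts a constant times $|\varrho|_v^{2s}$. The integral over $\fn_v^{-1}$ is then independent of $s$. For $b\notin\fn_v^{-1}$ we have
\[
\sw'n(b)=n(*)\,m\Big(\frac{-1}{\varrho b}\Big)\begin{pmatrix}1&0\\b^{-1}&1\end{pmatrix}.
\]
The last factor is conjugate under $\sw'$ to $n(-1/\varrho^2b)$, so it acts trivially on the functions on $\Lambda_W^*/\Lambda_W$. The integrand is therefore $\eta_v(-\varrho b)|\varrho b|_v^{-1-2s}\Psi(k)$.

If $v$ is ramified, this integrates to zero on each set $|b|_v=\text{constant}$. Otherwise $\Psi$ is constant on $K'_v$, which is generated by conjugates of $n(\fn_v^{-1})$. Summing a geometric series then gives a constant times $L_v(2s,\eta)/L_v(2s+1,\eta)$. A real place gives a constant times $\Gamma(s+\frac12)/\Gamma(s+1)$, which has the same form.

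The total dependence on $s$ is thus $(\Nm\fn)^{-2s}L(2s,\eta)/L(2s+1,\eta)$. The lemma follows because $(\Nm\fn)^{s/2}L(s,\eta)$ is invariant under $s\mapsto1-s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nu}]
We use the Maass--Selberg argument. Let $f_1$ and $f_2$ be forms of weight one for $\Gamma$ which are killed by $\Delta$. Suppose that their constant terms are $a_i(\gamma)+b_i(\gamma)\log Y_\gamma$, and that the other terms decay rapidly at the cusps. Apply Green's formula on $\Gamma\bsl\cH^d$, cut off at $Y_\gamma=T$, and let $T\to\infty$. On the constant terms, $\Delta$ is the flat Laplacian in the variables $\log y_v$, and the Petersson measure is Lebesgue measure. So the boundary terms tend to Wronskians, and we get
\[
(a_1,b_2)=(b_1,a_2).
\]
Here $(a,b)$ is a sum of the $a(\gamma)\overline{b(\gamma)}$ over the cusps, with fixed positive weights.

Take $f_1=f$, so that $a_1=\nu(A)\Psi$ and $b_1=-\Psi$ by \eqref{fconst}. For $f_2=\cE(0)$, Lemma \ref{econst} gives $a_2=\Psi+\Psi^*$ and $b_2=0$. Hence $(\Psi,\Psi^*)=-(\Psi,\Psi)$. For $f_2=\cE'(0)$ we obtain
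\[
\nu(A)\,(\Psi,\Psi-\Psi^*)=-4\frac{L'(0,\eta)}{L(0,\eta)}(\Psi,\Psi^*).
\]
Since $\Psi(1)=1$, we have $(\Psi,\Psi)>0$, and the theorem follows.
\end{proof}

\section{Intersections}\label{intersections}

It remains to prove Theorem \ref{formula}. We show that $\cZ_t$ is flat near a CM point $A$, and that each of its branches has normal bundle $\cN$.

\subsection{The obstruction line}
Let $w$ be a finite place of $M$, over the place $v$ of $F$ and the prime $p$. Over $\cO_w$, the modules $\BD(A_0)$ and $\BD(A)$ are free over $\cO_E\otimes\cO_w$, of ranks $1$ and $n+1$. The kernel of the map $\cO_E\otimes\cO_w\to\prod_\Phi\cO_w$ is generated by one element $J$, because each completion of $\cO_E$ above $p$ is monogenic over $\BZ_p$. We have $\Fil A_0=J\BD(A_0)$, since both are saturated and they agree generically. By (M1), $J$ has generic rank one on $\Lie A$.

\begin{lem}\label{nonzero}
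The element $J$ is nonzero on $\Lie A_{\BF_w}$.
\end{lem}
\begin{proof}
Suppose that it is zero. Then $\Lie A_{\BF_w}$ is a quotient of $\BD(A_{\BF_w})/J\simeq(\Lie A_{0,\BF_w})^{n+1}$, and they have the same dimension. Comparing traces gives $\sigma\equiv\bar\sigma\bmod w$. So $v$ is ramified.

Choose $\varpi$ with $\bar\varpi=-\varpi$. Since $v$ is unramified over $\BQ$, the inclusion $F\subset M$ defines an idempotent of $\cO_F\otimes\cO_w$. Together with $\epsilon_v$, it cuts out a summand $\BD_1\subset\BD(A)$ of rank $4$ over $\cO_w$. On $\BD_1$, the element $J$ is a unit times $\varpi\otimes1-1\otimes\sigma(\varpi)$, and $\varpi^{-1}\lambda$ defines a perfect \emph{symmetric} form.

Both $\Fil_1=\BD_1\cap\Fil A$ and $J\BD_1$ are Lagrangian summands. As $p$ is odd, the dimension of their intersection has the same parity in the two fibers. The rank of $J$ on $\BD_1/\Fil_1$ is $2$ minus this dimension. It is $1$ generically, so it is odd over $\BF_w$. This is a contradiction.
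\end{proof}

Let $\cR\simeq\cO_w[[T_1,\dots,T_n]]$ be the complete local ring of $\cX_{\cO_w}$ at $A_{\BF_w}$, and let $\cA/\cR$ be the universal abelian scheme. The matrix of $J$ on $\Lie\cA$ has vanishing $2\times2$ minors and, by the lemma, a unit entry. So $J\Lie\cA$ is a direct summand of rank one.

Let $e$ generate $\BD(A_0)$. Evaluation at $Je$ embeds $\cN_\cA$ in $\Lie\cA$, as a submodule of generic rank one containing $J\Lie\cA$. Therefore
\begin{equation}\label{line}
\cN_\cA\simeq J\Lie\cA .
\end{equation}
The same argument applies over $\cO_w$. Thus $\cN_\cA$ is a line bundle whose restriction to the section $A$ is $\cN_A\otimes\cO_w$.

\subsection{Flatness}
For nonzero $x\in H_w$, let $\cI_x\subset\cR$ be the ideal of the locus to which $x$ lifts. The pullback of $\cZ_t$ to $\cR$ is the disjoint union of the $\Spec\cR/\cI_x$ with $Q(x)=t$.

\begin{prop}\label{flat}
The ideal $\cI_x$ defines a Cartier divisor which is flat over $\cO_w$. The obstruction to lifting $x$ is a generator $\ob(x)$ of $\cN_\cA\otimes\cI_x/\cI_x^2$.
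\end{prop}
\begin{proof}
Apply Grothendieck--Messing theory \cite{Mes} to the square-zero thickening $\cR/\cI_x^2\to\cR/\cI_x$. The homomorphism $x$ induces an $\cO_E$-linear map $\tilde x:\BD(A_0)\to\BD(\cA)$ modulo $\cI_x^2$. It lifts to an intermediate quotient exactly when the induced map $\ob(x):\Fil A_0\to\Lie\cA$ vanishes there. Since $\tilde x(Je)=J\tilde x(e)$, \eqref{line} shows that $\ob(x)$ is a section of the line bundle $\cN_\cA$. Its coordinate therefore generates $\cI_x/\cI_x^2$. By Nakayama's lemma $\cI_x$ is principal.

It remains to exclude that $x$ lifts to $\cR\otimes\BF_w$. Suppose that it does, and add a level structure prime to $p$ so that $\cX_{\cO_w}$ is a scheme. The image of the finite morphism $\cZ_{Q(x)}\to\cX_{\cO_w}$ then contains a connected component $Y$ of the special fiber. So there is a nonzero homomorphism $A_0\to\cA$ over a finite extension of the function field of $Y$. For a prime $l\neq p$, the local system $\Hom_{\cO_E}(T_lA_0,T_l\cA)$ thus has a nonzero vector with finite orbit under $\pi_1(Y)$.

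By properness, $\pi_1(Y)$ is the fundamental group of the corresponding component of $\cX_{\cO_w}$ \cite[X, Th\'eor\`eme 2.1]{SGA1}. So the orbit is also finite under the monodromy of a complex fiber. That monodromy is an arithmetic subgroup of $U(V)$, acting on $V\otimes\BQ_l$. By Borel's density theorem, no subgroup of finite index fixes a nonzero vector. This is a contradiction.
\end{proof}

Consequently, the pullback of $Z_t(1_\Lambda)^\zar$ to $\Spec\cR$ is the divisor of the ideal $\prod_{Q(x)=t}\cI_x$.

\subsection{Proof of Theorem \ref{formula}}
Replacing $A_0$ by $\fc^{-1}\otimes A_0$ multiplies all the lattices of homomorphisms, and the line $\cN_A$, by $\fc$. This lowers $\nu(A)$ by $\log\Nm\fc$ and does not affect the proof of Proposition \ref{flat}. So we may take $\fc=\cO_E$.

The constant terms agree by Lemma \ref{label}. If $t\neq0$ is not totally positive, the coefficients of $q^t$ agree by the definition of $\xi_t$. Let $t\in F_{>0}$, and let $\Sigma$ be the set of $x\in H(A)$ with $Q(x)=t$. It indexes the branches of $Z_t(1_\Lambda)$ through $A_M$. Consider the metrized line bundle
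\[
A^*\cO\big(Z_t(1_\Lambda)^\zar,\xi_t\big)\otimes\cN_A^{-\#\Sigma}
\]
on $\Spec\cO_M$. We compute its degree using a rational section $\varsigma$.

For $x\in\Sigma$, the restriction of $\ob(x)$ to $A$ identifies the normal line of the corresponding branch with $\cN_A$. On the first-order neighborhood of $A$, the map $\tilde x$ is the horizontal extension of $x$ for the Gauss--Manin connection. So this identification is defined over $M$, independently of $w$, and at a complex place it is the derivative of $s_x$. Let $\varsigma$ be the product of the $\ob(x)^{-1}$ for $x\in\Sigma$ and of the canonical sections of the other branches.

At a finite place $w$, each $\ob(x)$ is a generator by Proposition \ref{flat}. The branch of an element $x\in H_w-H(A)$ meets $A$ in a subscheme of length $\ell$, by the definition of $\ell$. So $w$ contributes
\[
\sum_{x\in H_w-H(A),\ Q(x)=t}i_w(x).
\]

At a complex place $w$ over $v$, the contribution is
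\[
-\log\|\varsigma\|_w^2=\lim_{z\to A}\Big(\xi_t(z)+\sum_{x\in\Sigma}\log\|s_x(z)\|^2\Big).
\]
We have $\Gamma(0,r)=-\log r+\Gamma'(1)+o(1)$ as $r\to0$. By \eqref{metric}, the limit is
\[
-\#\Sigma\cdot\log y_v+\sum_{x\in H_w-H(A),\ Q(x)=t}i_w(x).
\]

Summing over $w$ and dividing by $[M:E]$, we find
\[
\hgt_A\big(Z_t(1_\Lambda)^\zar,\xi_t\big)=\#\Sigma\cdot\big(\nu(A)-\log\Nm y\big)+\frac1{[M:E]}\sum_w\sum_{\substack{x\in H_w-H(A)\\ Q(x)=t}}i_w(x).
\]
This is the coefficient of $q^t$ in Theorem \ref{formula}. \qed

\end{document}
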